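\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=32mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\coH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\nilp}{nilp}
\DeclareMathOperator{\add}{add}
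\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\adj}{adj}

\title{Real variations of stability from the twist triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Lewis's theorem that each real flow on the Coxeter arrangement of an affine or hyperbolic graph determines a real variation of stability conditions on the associated K3 category. The categorical part of the argument rests on one exact triangle, which compares an object with its mutation. In particular, it needs neither the faithfulness of the standard heart nor any tilting of torsion pairs, and the arrangement groupoid plays no role.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let \(\cT\) be a triangulated category. A real variation of stability conditions on \(\cT\), as defined by Anno, Bezrukavnikov and Mirkovi\'c \cite{ABM}, attaches a real central charge to each point of a space carrying a hyperplane arrangement, and a bounded heart to each alcove. Two things are required:
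\begin{enumerate}
\item the charges in an alcove are positive on its heart;
\item on crossing a wall upwards, the part of the heart whose charge vanishes to order \(k\) is shifted by \([k]\).
\end{enumerate}
The precise formulation is recalled in Definition~\ref{dfn:rv}.

Lewis \cite{Lew} (see also \cite{Lew-thesis}) found many examples on the category
\[
\cD:=\Db_{\nilp}(\Mod\Pi)
\]
of complexes with nilpotent cohomology over the preprojective algebra \(\Pi\) of an affine or hyperbolic graph \(\Delta\). The input is a \emph{real flow}: an orientation of the wall-crossings in the Coxeter arrangement \(\cH\) of \(\Delta\) such that the cycle of alcoves around any codimension two face has one source and one sink, and these are opposite. Hearts are then transported from alcove to alcove by the mutation functors \(\Phi_i^{\pm1}\), with signs dictated by the flow.

\subsection{Main results}

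We give a new proof of the main theorem of \cite{Lew}.

\begin{thm}[Theorem~\ref{thm:main}; {\cite[\S4.3]{Lew}}]
For every connected graph \(\Delta\) of affine or hyperbolic type and every real flow on \(\cH\), transporting \(\nilp\Pi\) along the flow gives a well-defined heart at each alcove. Together with the tautological central charge, these hearts form a real variation of stability conditions on \(\cD\).
\end{thm}

The original proof has two parts. Independence of the path is obtained from the arrangement groupoid, Matsumoto's theorem, a computer-checked list of signed braid relations and an induction on loops. Neighbouring hearts are then compared by identifying mutations with tilts at torsion pairs, proving an equivalence \(\Db(\nilp\Pi)\simeq\cD\), and applying Miyachi's theorem on derived categories of Serre quotients.

We replace both parts by consequences of the exact triangle
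\[
\Hom^\bullet(S_i,X)\otimes S_i\longrightarrow X\longrightarrow\Phi_iX\longrightarrow ,
\]
where \(S_i\) is a vertex simple. It shows that \(\Phi_i\) shifts \(S_i\) by one and changes nothing modulo \(S_i\), and this is the wall-crossing axiom. It also yields the braid relations on objects, after which independence of the path is read off from the presentation of the Weyl group. The only facts about \(\Pi\) that we quote are the Ext groups between vertex simples and the invertibility of \(\Phi_i\); the latter is needed even to state the theorem. The equivalence \(\Db(\nilp\Pi)\simeq\cD\), a separate result of \cite{Lew}, is neither used nor reproved.

The tools are known, and our contribution is the route through them. The triangle expresses the fact that \(\Phi_i\) is a spherical twist, for which see \cite[Theorem 6.14]{IR} and \cite{MY}. Our derivation of the braid relations follows Seidel and Thomas \cite[\S2]{ST}, and the link between twists and walls goes back to \cite{Bri,Ike}. Two-step filtrations at walls already occur in the examples of \cite{ABM}, where they are related to the perverse equivalences of Chuang and Rouquier \cite{CR}. Twists over symmetric algebras are shown to be perverse in \cite[\S3.4]{Gra}. We include proofs of the statements that we take from this circle of ideas.

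\subsection{Structure of the paper}

The definitions and the quoted background are collected in \S\ref{sec:back}. In \S\ref{sec:flow} we derive the triangle and use it to attach a heart to each alcove. The axioms are checked in \S\ref{sec:stab}.

\subsection{Notation and conventions}

We work over \(\CC\), with right modules. As in the theorem of \cite{Lew}, graphs are finite and have no loops, though multiple edges are allowed. Subcategories are full and closed under isomorphism, and the image of a subcategory under a functor means its essential image. We abbreviate
\[
\Hom^\bullet(S,X)\otimes S:=\bigoplus_{n\in\ZZ}\Hom(S[-n],X)\otimes_\CC S[-n].
\]

\section{Background}\label{sec:back}

\subsection{Real variations}

Let \(\cT\) be an Ext-finite triangulated category, and let \(L\) be a Euclidean or hyperbolic space with a locally finite arrangement of hyperplanes. A \emph{direction} declares, for each pair of neighbouring alcoves, which of the two is above the other.

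Suppose we are given an analytic map \(Z\colon L\to\Hom(K_0(\cT),\RR)\). For a bounded heart \(\cA\), a hyperplane \(H\) of the arrangement and \(k\geq0\), put
\begin{align*}
\cA_k&:=\{M\in\cA\mid \theta\mapsto\langle Z(\theta),[M]\rangle\text{ vanishes to order at least \(k\) along }H\},\\
\cT_k&:=\{X\in\cT\mid \coH^n_\cA(X)\in\cA_k\text{ for all }n\}.
\end{align*}
Thus \(\cA_0=\cA\) and \(\cT_0=\cT\).

\begin{dfn}[{\cite[Definition 1]{ABM}, \cite[\S2.1]{Lew}}]\label{dfn:rv}
Let \(h\) assign a bounded heart in \(\cT\) to each alcove. The pair \((Z,h)\) is a \emph{real variation of stability conditions} in the given direction if the following hold for every alcove \(A\), with \(\cA:=h(A)\).
\begin{enumerate}
\item We have \(\langle Z(\theta),[M]\rangle>0\) whenever \(\theta\in A\) and \(0\neq M\in\cA\).
\item If \(B\) is a neighbour above \(A\) across \(H\), and \(\cB:=h(B)\), then for all \(k\geq0\) the t-structure of \(\cB\) restricts to \(\cT_k\), and
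\[
\cB_k=\cB\cap\cT_k,\qquad \cB_k/\cB_{k+1}=(\cA_k/\cA_{k+1})[k]\quad\text{inside }\cT_k/\cT_{k+1}.
\]
\end{enumerate}
\end{dfn}

The embedding of the Serre quotients in the Verdier quotient, which is implicit in (2), is justified in Lemma~\ref{lem:quot}.

\subsection{Coxeter framework}\label{ssec:cox}

Fix a connected graph \(\Delta\) of affine or hyperbolic type, with Cartan matrix \(C=(c_{ij})\). So \(c_{ii}=2\), and \(-c_{ij}\) counts the edges between distinct vertices \(i\) and \(j\). Hyperbolic means that \(C\) is indefinite while every proper connected full subgraph is of finite or affine type.

The root lattice \(V=\bigoplus_i\ZZ\alpha_i\) carries the form \((\alpha_i,\alpha_j)=c_{ij}\) and the reflections \(s_iv=v-(\alpha_i,v)\alpha_i\). These generate the Weyl group, which has the presentation
\begin{equation}\label{eq:cox}
W=\langle\, s_i\mid s_i^2=1,\ (s_is_j)^{m_{ij}}=1\text{ for }i\ne j\text{ with }m_{ij}<\infty\,\rangle,
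\end{equation}
where \(m_{ij}=2,3,\infty\) according as \(c_{ij}=0\), \(c_{ij}=-1\) or \(c_{ij}\leq-2\).

The group \(W\) acts contragrediently on \(\Theta:=\Hom(V,\RR)\) and preserves the quadratic form \(q(\theta):=\theta^{\mathsf T}\adj(C)\,\theta\). The \emph{real level} \(L\) is the sheet of the quadric \(q=1\) that meets the positive orthant. It is an affine hyperplane or a sheet of a hyperboloid, and the open cone \(U:=\RR_{>0}L\) is the interior of the Tits cone. The \emph{Coxeter arrangement} \(\cH\) consists of the hyperplanes
\[
H_\alpha:=\{\theta\in L\mid\langle\theta,\alpha\rangle=0\},\qquad \alpha\text{ a real root}.
\]
We use the usual description of its faces; see \cite[\S\S3.12, 5.8, 5.10]{Kac} and \cite[\S\S5.13, 6.5, 6.8]{Hum}.
\begin{itemize}
\item \(W\) acts simply transitively on the alcoves, one of which is the standard alcove \(A_+:=\{\theta\in L\mid\langle\theta,\alpha_i\rangle>0\text{ for all }i\}\).
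\item The neighbours of \(wA_+\) are the alcoves \(ws_iA_+\), and the separating hyperplane is \(H_{w\alpha_i}\).
\item The codimension two faces, or \emph{flats}, correspond to the cosets \(w\langle s_i,s_j\rangle\) with \(i\neq j\) and \(m_{ij}<\infty\). The \(2m_{ij}\) alcoves indexed by such a coset form a cycle around the flat.
\end{itemize}

\subsection{Homological framework}\label{ssec:hom}

Let \(\Pi\) be the preprojective algebra of \(\Delta\), with vertex idempotents \(e_i\) and one-dimensional vertex simples \(S_i\). The category \(\cN:=\nilp\Pi\) consists of the modules with a finite filtration by vertex simples. It is a Serre subcategory of \(\Mod\Pi\), and hence the heart of a bounded t-structure on
\[
\cD:=\{X\in\Db(\Mod\Pi)\mid \coH^n(X)\in\cN\text{ for all }n\}.
\]
We identify \(K_0(\cD)\) with \(V\) by \([S_i]=\alpha_i\). The \emph{central charge} \(Z\) is the inclusion \(L\hookrightarrow\Theta\).

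Put \(I_i:=\Pi(1-e_i)\Pi\). As there are no loops, \(\Pi/I_i\) is one-dimensional, and as a module it is \(S_i\). We quote two standard facts, both valid for any connected graph that is not of finite type.
\begin{enumerate}
\item[(P1)] The space \(\Ext^n_\Pi(S_i,S_i)\) is one-dimensional for \(n=0,2\) and zero otherwise. For \(i\neq j\), the space \(\Ext^n_\Pi(S_i,S_j)\) has dimension \(-c_{ij}\) for \(n=1\) and is zero otherwise. This is read off from the minimal projective resolution of \(S_i\) \cite[\S4.2]{BBK}.
\item[(P2)] The \emph{mutation functor} \(\Phi_i:=\RHom_\Pi(I_i,-)\) is a \(\CC\)-linear exact autoequivalence of \(\Db(\Mod\Pi)\). Indeed, \(I_i\) is a tilting module with endomorphism ring \(\Pi\) \cite[\S III.1]{BIRS}, \cite[\S2]{SY}, so \cite{Ric} applies.
\end{enumerate}
By (P1) and d\'evissage, \(\cD\) is Ext-finite and its Euler form is \((-,-)\).

We write \(\thick S_i\) for the triangulated subcategory generated by \(S_i\). Since \(\Ext^1_\Pi(S_i,S_i)=0\), the category \(\add S_i\) is a Serre subcategory of \(\cN\). By truncation, \(\thick S_i\) consists of the objects with all cohomology in \(\add S_i\); in particular it is thick.

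\section{Twists and real flows}\label{sec:flow}

\subsection{The twist triangle}

\begin{lem}\label{lem:twist}
For every \(X\in\cD\) there is an exact triangle
\begin{equation}\label{eq:twist}
\Hom^\bullet(S_i,X)\otimes S_i\xrightarrow{\ \mathrm{ev}\ }X\longrightarrow\Phi_iX\longrightarrow .
\end{equation}
Consequently:
\begin{enumerate}
\item \(\Phi_iS_i\cong S_i[-1]\);
\item \(\Phi_i\) restricts to an autoequivalence of \(\cD\), and \([\Phi_iX]=s_i[X]\);
\item \(\Phi_iX\cong X\) in \(\cD/\thick S_i\).
\end{enumerate}
\end{lem}

\begin{proof}
Represent \(X\) by a bounded below complex \(E\) of injective modules. The sequence of bimodules \(0\to I_i\to\Pi\to\Pi/I_i\to0\) gives an exact sequence of complexes
\[
0\longrightarrow\Hom_\Pi(\Pi/I_i,E)\longrightarrow E\longrightarrow\Hom_\Pi(I_i,E)\longrightarrow0 .
\]
Because \(\Pi/I_i\) is one-dimensional, the first map is the evaluation \(\Hom_\Pi(S_i,E)\otimes_\CC S_i\to E\). Replacing the complex of vector spaces \(\Hom_\Pi(S_i,E)\) by its cohomology gives \eqref{eq:twist}.

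For \(X=S_i\), the evaluation is a map \(S_i\oplus S_i[-2]\to S_i\) whose first component is the identity. Its cone is \(S_i[-1]\), proving (1).

The first term of \eqref{eq:twist} lies in \(\thick S_i\). This gives (3), and also \(\Phi_i(\cD)\subseteq\cD\). By (P2) and (1), \(\Phi_i(\cD)\) is a triangulated subcategory containing \(S_i\). It therefore contains the outer terms of \eqref{eq:twist}, and so contains \(X\). Finally, taking classes in \eqref{eq:twist} gives \([\Phi_iX]=[X]-(\alpha_i,[X])\alpha_i\), which completes (2).
\end{proof}

A heart is determined by its objects, so we need the braid relations only on objects.

\begin{lem}[Cf.\ {\cite[\S2]{ST}}]\label{lem:braid}
Let \(X\in\cD\). If \(m_{ij}=2\) then \(\Phi_j\Phi_iX\cong\Phi_i\Phi_jX\). If \(m_{ij}=3\) then \(\Phi_j\Phi_i\Phi_jX\cong\Phi_i\Phi_j\Phi_iX\).
\end{lem}

\begin{proof}
Let \(G\) be a \(\CC\)-linear exact autoequivalence of \(\cD\) with \(GS_a\cong S_b\). It takes the evaluation map of \((S_a,X)\) to that of \((S_b,GX)\). Passing to cones,
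\begin{equation}\label{eq:conj}
G\Phi_aX\cong\Phi_bGX.
\end{equation}
If \(m_{ij}=2\), then \(\Phi_jS_i\cong S_i\) by (P1) and \eqref{eq:twist}. Now apply \eqref{eq:conj} with \(G=\Phi_j\) and \(a=b=i\).

If \(m_{ij}=3\), then (P1) and \eqref{eq:twist} give triangles
\[
S_i[-1]\xrightarrow{\ \neq0\ }S_j\longrightarrow\Phi_iS_j\longrightarrow,\qquad\quad
S_j[-1]\longrightarrow S_i\longrightarrow\Phi_jS_i\longrightarrow .
\]
By the second, \(\Phi_jS_i\) is a module of length two with factors \(S_i\) and \(S_j\). Applying \(\Phi_j[1]\) to the first and using Lemma~\ref{lem:twist}(1), we see that \(\Phi_j\Phi_iS_j[1]\) is the cone of a nonzero map \(\Phi_jS_i\to S_j\). Such a map is surjective with kernel \(S_i\), so \(\Phi_j\Phi_iS_j\cong S_i\). Now apply \eqref{eq:conj} with \(G=\Phi_j\Phi_i\), \(a=j\) and \(b=i\).
\end{proof}

\subsection{Hearts from real flows}

\begin{dfn}[{\cite[\S3.2]{Lew}}]\label{dfn:flow}
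Given a direction on \(\cH\), draw an arrow from each alcove to every neighbour below it. The direction is a \emph{real flow} if the cycle around each flat has exactly one source and exactly one sink, and these are opposite.
\end{dfn}

Thus both halves of the cycle descend at every step from the source to the sink. We record a direction by the signs
\[
\eps(w,i):=\begin{cases}+1&\text{if }ws_iA_+\text{ is below }wA_+,\\-1&\text{if }ws_iA_+\text{ is above }wA_+,\end{cases}
\]
which satisfy \(\eps(ws_i,i)=-\eps(w,i)\). For a word \(\mathbf w=(i_1,\dots,i_l)\), not necessarily reduced, set \(w_r:=s_{i_1}\cdots s_{i_r}\) and
\[
F_{\mathbf w}:=\Phi_{i_1}^{\eps(w_0,i_1)}\,\Phi_{i_2}^{\eps(w_1,i_2)}\cdots\Phi_{i_l}^{\eps(w_{l-1},i_l)}.
\]
In words, walk from \(A_+\) along \(\mathbf w\), appending \(\Phi_i\) on the right for a step down and \(\Phi_i^{-1}\) for a step up. This is the convention of \cite[\S4.2]{Lew}.

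\begin{ppn}\label{ppn:flow}
For a real flow and any \(X\in\cD\), the isomorphism class of \(F_{\mathbf w}X\) depends only on \(X\) and on the element \(w\in W\) represented by \(\mathbf w\).
\end{ppn}

\begin{proof}
By \eqref{eq:cox}, two words for \(w\) are related by inserting and deleting subwords \(s_is_i\) and \((s_is_j)^{m_{ij}}\). Such a subword describes a closed walk, so it does not affect the signs of the other letters. It is therefore enough to show that its own factors compose to a functor fixing every isomorphism class.

The subword \(s_is_i\) contributes \(\Phi_i^{\pm1}\Phi_i^{\mp1}\). The subword \((s_is_j)^{m_{ij}}\) walks once around a flat. If it starts at the source, it descends \(m_{ij}\) times and then ascends \(m_{ij}\) times, so it contributes
\[
(\Phi_i\Phi_j)(\Phi_j\Phi_i)^{-1}\qquad\text{or}\qquad(\Phi_i\Phi_j\Phi_i)(\Phi_j\Phi_i\Phi_j)^{-1}.
\]
This fixes all isomorphism classes by Lemma~\ref{lem:braid}. Moving the starting point around the cycle permutes the factors cyclically, which replaces their product by a conjugate.
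\end{proof}

We may therefore write \(F_w\) for \(F_{\mathbf w}\), using any word for \(w\), and define
\begin{equation}\label{eq:heart}
h(wA_+):=F_w(\cN).
\end{equation}
This is a bounded heart, being the image of one under an autoequivalence.

\section{Constructing the real variation}\label{sec:stab}

\subsection{Preparation}

The next lemma identifies the Serre quotients in Definition~\ref{dfn:rv}. It is a known fact about arbitrary bounded hearts; compare \cite[\S3]{CR} and \cite[Lemma 2.11]{Jia}.

\begin{lem}\label{lem:quot}
Let \(\cA\) be a bounded heart in \(\cT\), let \(\cS\subseteq\cA\) be a Serre subcategory, and let \(\cT_\cS\) be the thick subcategory of objects with all cohomology in \(\cS\). Then the quotient functor \(p\colon\cT\to\cT/\cT_\cS\) induces an equivalence \(\cA/\cS\simeq p(\cA)\).
\end{lem}

\begin{proof}
A morphism in \(\cA\) with kernel and cokernel in \(\cS\) has its cone in \(\cT_\cS\), so \(p\) induces a functor \(\iota\colon\cA/\cS\to\cT/\cT_\cS\). By the long exact sequence, \(\coH^0\) induces a functor \(\cT/\cT_\cS\to\cA/\cS\). It is left inverse to \(\iota\), so \(\iota\) is faithful.

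For \(M,N\in\cA\), a morphism \(pM\to pN\) has the form \(p(f)p(s)^{-1}\), where \(M\xleftarrow{s}X\xrightarrow{f}N\) and the cone of \(s\) lies in \(\cT_\cS\). Then \(\coH^n(X)\in\cS\) for \(n\neq0\), so \(p\) inverts both of the natural maps \(X\leftarrow\tau_{\leq0}X\to\coH^0(X)\). By their naturality,
\[
p(f)p(s)^{-1}=p(\coH^0f)\,p(\coH^0s)^{-1}.
\]
As \(\coH^0s\) is invertible in \(\cA/\cS\), this morphism is in the image of \(\iota\). Hence \(\iota\) is full.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Fix a real flow on the Coxeter arrangement of a connected graph \(\Delta\) of affine or hyperbolic type. Then the inclusion \(Z\colon L\hookrightarrow\Theta\) and the hearts \eqref{eq:heart} form a real variation of stability conditions on \(\cD\) in the direction of the flow.
\end{thm}

\begin{proof}
The hearts are well defined by Proposition~\ref{ppn:flow}. By Lemma~\ref{lem:twist}(2) we have \([F_wX]=w[X]\), and so
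\begin{equation}\label{eq:equiv}
\langle w\theta,[F_wX]\rangle=\langle\theta,[X]\rangle\qquad\text{for all }\theta\in L,\ X\in\cD.
\end{equation}
We check the two conditions of Definition~\ref{dfn:rv}.

(1) The right side of \eqref{eq:equiv} is positive when \(\theta\in A_+\) and \(0\neq X\in\cN\), because \([X]\) is then a nonempty sum of simple roots.

(2) Suppose that \(ws_iA_+\) is above \(wA_+\), and put \(\Psi:=\Phi_i^{-1}\). The two hearts are \(F_w(\cN)\) and \(F_w\Psi(\cN)\), and the wall is \(wH_{\alpha_i}\). By \eqref{eq:equiv}, applying \(w^{-1}\) to \(L\) and \(F_w^{-1}\) to \(\cD\) preserves the central charge. So it suffices to treat
\[
H=H_{\alpha_i},\qquad\cA=\cN,\qquad\cB=\Psi(\cA).
\]

Let \(0\neq v\in V\). The scaling map \(\RR_{>0}\times L\to U\) is an analytic isomorphism and \(\langle-,v\rangle\) is homogeneous, so its order of vanishing along \(H\) can be computed on the open cone \(U\). There it is a nonzero linear form. Hence the order is one if \(v\in\ZZ\alpha_i\), and zero otherwise.

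Nonzero objects of \(\cA\) and \(\cB\) have nonzero classes, so \(\cA_k\), \(\cB_k\) and \(\cD_k\) vanish for \(k\geq2\). Moreover, \(\cA_1\) consists of the modules with class in \(\ZZ\alpha_i\), whence
\[
\cA_1=\add S_i,\qquad\cD_1=\thick S_i .
\]
Now \(\Psi\) acts on \(V\) by \(s_i\), which preserves \(\ZZ\alpha_i\), and \(\Psi S_i\cong S_i[1]\) by Lemma~\ref{lem:twist}(1). Therefore
\begin{equation}\label{eq:wall}
\cB_1=\Psi(\cA_1)=\cA_1[1],\qquad\Psi(\cD_1)=\cD_1 .
\end{equation}
It follows that \(\cD_1\) is also the category of objects whose \(\cB\)-cohomology lies in \(\cB_1\). In particular, the t-structure of \(\cB\) restricts to \(\cD_1\), and \(\cB\cap\cD_1=\cB_1\). Together with \eqref{eq:wall}, this is the whole condition for \(k=1\).

For \(k=0\), let \(p\colon\cD\to\cD/\cD_1\) be the quotient functor. Lemma~\ref{lem:quot} identifies \(\cA/\cA_1\) with \(p(\cA)\), and \(\cB/\cB_1\) with \(p(\cB)\). By Lemma~\ref{lem:twist}(3), we have \(p(\Psi M)\cong p(\Phi_i\Psi M)\cong p(M)\) for every \(M\in\cA\). Thus \(p(\cB)=p(\cA)\).
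\end{proof}

\begin{rmk}
The restriction to affine and hyperbolic graphs serves only to make \(L\) a Euclidean or hyperbolic space. For an arbitrary connected graph not of finite type, the faces of the interior \(U\) of the Tits cone have the description given in \S\ref{ssec:cox}, and (P1) and (P2) still hold. If \(U\) is allowed as the parameter space in Definition~\ref{dfn:rv}, the same proof shows that every real flow gives a real variation.
\end{rmk}

\begin{thebibliography}{BIRS09}

\bibitem[ABM15]{ABM}
R.~Anno, R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Stability conditions for Slodowy slices and real variations of stability}, Mosc. Math. J. \textbf{15} (2015), 187--203.

\bibitem[BBK02]{BBK}
S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem[Bri09]{Bri}
T.~Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009), no.~21, 4142--4157.

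\bibitem[BIRS09]{BIRS}
A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem[CR]{CR}
J.~Chuang and R.~Rouquier, \emph{Perverse equivalences}, preprint.

\bibitem[Gra11]{Gra}
J.~Grant, \emph{Derived autoequivalences from periodic algebras}, arXiv:1106.2733.

\bibitem[Hum90]{Hum}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Ike14]{Ike}
A.~Ikeda, \emph{Stability conditions for preprojective algebras and root systems of Kac--Moody Lie algebras}, arXiv:1402.1392.

\bibitem[IR08]{IR}
O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[Jia25]{Jia}
A.~Jiang, \emph{Descendability of faithfully flat covers of perfect stacks}, arXiv:2505.12472.

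\bibitem[Kac90]{Kac}
V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Lew24a]{Lew}
S.~Lewis, \emph{Real variations of stability on K3 categories}, arXiv:2407.07621.

\bibitem[Lew24b]{Lew-thesis}
S.~Lewis, \emph{Flows, intersections, and stability on hyperbolic arrangements}, PhD thesis, University of Glasgow, 2024.

\bibitem[MY24]{MY}
Y.~Mizuno and D.~Yang, \emph{Derived preprojective algebras and spherical twist functors}, arXiv:2407.02725.

\bibitem[Ric89]{Ric}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[ST01]{ST}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[SY13]{SY}
Y.~Sekiya and K.~Yamaura, \emph{Tilting theoretical approach to moduli spaces over preprojective algebras}, Algebr. Represent. Theory \textbf{16} (2013), 1733--1786.

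\end{thebibliography}

\end{document}
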